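\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\pa{\partial}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\DD{\mathbb{D}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Conformal metrics of constant scalar curvature and constant boundary mean curvature with prescribed volume and boundary areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
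\maketitle

\begin{abstract}
We prove that on every compact connected manifold with boundary of dimension $n\ge3$, the total scalar curvature plus total mean curvature attains its minimum among the conformal metrics with any prescribed volume and any prescribed areas of the boundary components. The minimizers have constant scalar curvature, and constant mean curvature on each component. Unless the manifold is conformal to the hemisphere, they form a compact set, and the minimum for a given volume and total area is strictly below the value for the spherical, Euclidean or hyperbolic ball with the same volume and area. The Yamabe constant may have any sign, and the results hold equivariantly under any compact group of isometries.

{\bf MSC:} Primary 53C21, 35J65; Secondary 58J05, 35J20.
\end{abstract}

\section{Introduction}

The Yamabe problem on a manifold with boundary has two free constants, the scalar curvature and the mean curvature. One may ask whether they can always be adjusted so that the volume and the boundary area take arbitrary given values. We show that they can, and that the metric can be found by minimization.

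Throughout, $(M,g_0)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$ with $\pa M\ne\emptyset$, and
$$a_n=\frac{4(n-1)}{n-2},\qquad p=\frac{2n}{n-2},\qquad q=\frac{2(n-1)}{n-2}.$$
We write $R_g$ for the scalar curvature, $\nu$ for the outward unit normal and $H_g$ for the sum of the principal curvatures of $\pa M$, positive for Euclidean balls. The metric $u^{4/(n-2)}g_0$ has curvatures $\bar R$ and $\bar H$ exactly when
\begin{equation}\label{pde}
\begin{cases}
-a_n\Delta_{g_0}u+R_{g_0}u=\bar R\,u^{p-1}&\text{in }M,\\
a_n\pa_\nu u+2H_{g_0}u=2\bar H\,u^{q-1}&\text{on }\pa M.
\end{cases}
\end{equation}
The cases $\bar H=0$ and $\bar R=0$ go back to Cherrier \cite{Ch} and Escobar \cite{E2,E3}, and Escobar \cite{E4} also considered two nonzero constants. Han and Li \cite{HL1,HL2} fixed $\bar R>0$ and $\bar H$ in advance and looked for mountain pass solutions in positive conformal classes. Their results, together with those of Chen, Ruan and Sun \cite{CRS}, give such solutions when $n\le7$ and in many cases of higher dimension. None of these methods prescribes both the volume and the area.

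The energy associated with \eqref{pde} is
$$E[u]=\int_M\big(a_n|\nabla u|^2+R_{g_0}u^2\big)d\mu_{g_0}+2\int_{\pa M}H_{g_0}u^2d\sigma_{g_0}.$$
It equals $\int R_g\,d\mu_g+2\int H_g\,d\sigma_g$ for $g=u^{4/(n-2)}g_0$. The volume and the boundary area of $g$ are $V[u]=\int_M|u|^p$ and $A[u]=\int_{\pa M}|u|^q$. The Yamabe constant is $Y(M,\pa M)=\inf E/V^{2/p}$. For $a,b>0$, Chen and Sun \cite{CS} studied
$$Y_{a,b}(M,\pa M)=\inf_{u\not\equiv0}\frac{E[u]}{aV[u]^{2/p}+2(n-1)bA[u]^{2/q}}.$$
Their main theorem is the inequality
\begin{equation}\label{CSineq}
Y_{a,b}(M,\pa M)<Y_{a,b}(S^n_+,S^{n-1})
\end{equation}
for $M$ not conformal to $S^n_+$, under either a local curvature condition or positivity of a mass. They deduce that $Y_{a,b}$ is attained, in particular if $n\le7$ or $M$ is spin. The positive mass theorem of Brendle and Wang \cite{BW} now supplies their hypothesis in every dimension.

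We study a finer invariant, in which the volume and the areas are fixed separately. Let $G$ be a compact group of isometries of $g_0$, possibly trivial, and let $H^1_G$ be the space of invariant functions in $H^1(M)$. Write $\pa M=\Sigma_1\sqcup\dots\sqcup\Sigma_k$, where each $\Sigma_i$ is a nonempty $G$-invariant union of boundary components. Put
$$\cC[u]=\Big(\int_M|u|^p,\int_{\Sigma_1}|u|^q,\dots,\int_{\Sigma_k}|u|^q\Big),\qquad
\cY_G(\bc)=\inf\{E[u]:u\in H^1_G,\ \cC[u]=\bc\}$$
for $\bc\in(0,\infty)^{k+1}$. If $G$ is trivial and $k=1$, we write $\cY(V,A)$.

For the hemisphere this problem was solved by Carlen and Loss \cite{CL}; see also Maggi and Neumayer \cite{MN}. The minimizer is the unique geodesic ball in a simply connected space form that has volume $V$ and boundary area $A$. We denote its energy by $\beta(V,A)$. As $A/V^{(n-1)/n}$ increases from $0$ to $\infty$, this ball runs through all spherical caps, the Euclidean ball and all hyperbolic balls. Our first result compares $M$ with each of them.

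\begin{theorem}\label{T1}
If $(M,g_0)$ is not conformal to $S^n_+$, then
$$\cY(V,A)<\beta(V,A)\qquad\text{for all }V,A>0.$$
More generally, if $k=1$ and $G$ has an orbit of $m<\infty$ points in $\pa M$, then $\cY_G(V,A)<m\,\beta(V/m,A/m)$.
\end{theorem}

The constant $Y_{a,b}(S^n_+,S^{n-1})$ is attained by a cap smaller than a hemisphere \cite{E1,CS}. Taking for $(V,A)$ the volume and area of this cap gives \eqref{CSineq}.

For $Y_{a,b}$, the strict inequality already implies that a minimizer exists. With separate constraints the usual argument for this fails, because it does not prevent a minimizing sequence from dividing its volume and areas between a nonzero weak limit and several bubbles. Our main result excludes every such splitting.

\begin{theorem}\label{T2}
For every $(M,g_0)$, $G$ and $\Sigma_1,\dots,\Sigma_k$ as above, and every $\bc=(V,A_1,\dots,A_k)\in(0,\infty)^{k+1}$, the infimum $\cY_G(\bc)$ is attained by a smooth positive function. The corresponding $G$-invariant conformal metric has volume $V$ and constant scalar curvature, and each $\Sigma_i$ has area $A_i$ and constant mean curvature.
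\end{theorem}

The set of all solutions of \eqref{pde} can be noncompact in high dimensions \cite{CW,GKMW}. Minimizers behave better.

\begin{theorem}\label{T3}
Suppose that $(M,g_0)$ is not conformal to $S^n_+$, and let $\mathcal K\subset(0,\infty)^{k+1}$ be compact. Then the positive minimizers for $\cY_G(\bc)$, $\bc\in\mathcal K$, form a compact subset of $C^\infty(M)$ and have a common positive lower bound.
\end{theorem}

\begin{remark}
The minimizers of all the quotients $Y_{a,b}$ together reach only a bounded range of isoperimetric ratios. Indeed, normalize $V[u]=1$. The divergence theorem gives $A[u]\le C(1+\|\nabla u\|_{L^2})$, so $E[u]\ge cA[u]^2-C$. If $u$ minimizes $Y_{a,b}$, comparison with a fixed function with $V=A=1$ gives $E[u]\le C(1+A[u])$, with $C$ independent of $a,b$. Theorem \ref{T2} covers every ratio. It does not extend to $A=0$, where the infimum is not attained on the hemisphere.
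\end{remark}

\begin{remark}
The positive mass theorem is used once, in Case 3 of Proposition \ref{propB}. Our results therefore depend on the preprint \cite{BW} only when $Y(M,\pa M)>0$, $n\ge8$ and $M$ is not spin.
\end{remark}

The closest work on separate constraints is that of Maggi, Neumayer and Tomasetti \cite{MNT}. They minimize $\int|\nabla u|^s$ on bounded Euclidean domains with both critical norms fixed, and obtain minimizers when $n>2s$. Their functional is not conformally invariant. We take from them the idea of relaxing the problem to a function together with bubbles. That a positive function interacts favourably with a bubble is an observation of Brezis and Nirenberg \cite{BN}. The equivariant Yamabe problem is due to Hebey and Vaugon \cite{HV}, and was studied with a boundary and a single constraint by Ho and Shin \cite{HS}.

Our global test function follows Schoen \cite{S}. For the local one we correct the bubble by means of the second variation of the energy. This is Brendle's method \cite{B}, which was adapted to boundaries in \cite{BC,SC,A,CS}. The estimate in \cite{CS} uses the signs of the sectional and mean curvatures of the model ball, and here both signs are arbitrary. We prove the corresponding estimate for every ball in a space form by another argument. After removing a transverse traceless part and a Lie derivative, we extend the deformation by zero and compare with the whole space form.

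Section \ref{S2} recalls the model bubbles and the positive mass theorem. Section \ref{S3} reduces existence to two statements about test functions, and Section \ref{S4} derives compactness from the same statements. They are proved in Section \ref{S5}, where we first treat the second variation and then construct the test functions.

\section{Preliminaries}\label{S2}

Let $\R^n_+=\{y^n\ge0\}$. For $v>0$ and $\alpha\ge0$, conformal invariance gives
$$\beta(v,\alpha)=\inf\Big\{a_n\int_{\R^n_+}|\pa f|^2:\ \int_{\R^n_+}|f|^p=v,\ \int_{\pa\R^n_+}|f|^q=\alpha\Big\}.$$

\begin{theorem}[{\cite{CL}, \cite[Theorems 1.1 and 1.2]{MN}}]
If $\alpha>0$, then $\beta(v,\alpha)$ is attained by a function
\begin{equation}\label{bubble}
W(y)=c_*\big(\iota+|y-t_*\mathbf e_n|^2\big)^{\frac{2-n}2},\qquad c_*>0,
\end{equation}
where $\iota=1$ and $t_*\in\R$, or $\iota=0$ and $t_*<0$, or $\iota=-1$ and $t_*<-1$. The function $\beta$ is continuous for $\alpha>0$. The number $\beta(v,0)$ equals the corresponding infimum on $\R^n$, which is attained by \eqref{bubble} with $\iota=1$, $t_*=0$.
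\end{theorem}

Put $\DD=\R^n_+$ if $\alpha>0$ and $\DD=\R^n$ if $\alpha=0$. In the second case all boundary terms below are to be omitted. The metric $\bar g=W^{4/(n-2)}\delta$ extends smoothly to $\BB=\DD\cup\{\infty\}$. If $\alpha>0$, then $\BB$ is a geodesic ball in a simply connected space form $N$. We let $K$ be the curvature of $N$ and $\kappa$ the principal curvature of $\pa\BB$. If $\alpha=0$, then $\BB=N$ is a round sphere. We have $\beta=n(n-1)Kv+2(n-1)\kappa\alpha$. As $\alpha\to0$ the cap exhausts a sphere and $\kappa\alpha\to0$, so $\beta$ is continuous up to $\alpha=0$.

With $\omega=1+|y|$ we have
$$C^{-1}\omega^{2-n}\le W\le C\omega^{2-n},\qquad|\pa W|\le C\omega^{-1}W.$$
We set $W_\e(x)=\e^{(2-n)/2}W(x/\e)$ and $B_r=\{x\in\DD:|x|<r\}$. We fix a smooth radial cut-off $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $\chi_r(x)=\chi(x/r)$. The notation $f=O_2(|x|^s)$ means $|\pa^jf|\le C|x|^{s-j}$ for $j\le2$.

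\begin{theorem}[\cite{ABL,BW}]\label{pmt}
Let $(\hat M,\hat g)$ be complete and connected, of dimension $n\ge3$, with $R_{\hat g}=0$ and $H_{\hat g}=0$. Suppose that the complement of a compact set is diffeomorphic to the exterior of a half-ball in $\R^n_+$, and that there $\hat g=\delta+O_2(|z|^{-\tau})$ with $\tau>(n-2)/2$. Then
\begin{equation}\label{mass}
m(\hat g)=\lim_{R\to\infty}\Big[\int_{|z|=R}(\hat g_{ij,j}-\hat g_{jj,i})\frac{z^i}{|z|}+\int_{|z|=R,\,z^n=0}\ \sum_{a<n}\hat g_{an}\frac{z^a}{|z|}\Big]
\end{equation}
is positive unless $(\hat M,\hat g)$ is isometric to $\R^n_+$.
\end{theorem}

Almaraz, Barbosa and de Lima \cite{ABL} state this for $n\le7$ or $\hat M$ spin. They make the metric conformally flat near infinity, double along the boundary and smooth the double. The restriction enters only through nonnegativity of the mass of the resulting manifold, which has no boundary and has $R\ge0$. Their equality case is deduced from the inequality. By \cite[Corollary 1.6]{BW}, in every dimension a complete manifold with $R>0$ and an asymptotically Schwarzschild end has positive mass. This gives the required nonnegativity: apply it after the conformal change by $(1+tf)^{4/(n-2)}$, where $f\to0$ at infinity and $-\Delta f$ is positive and rapidly decaying, and let $t\searrow0$.

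Finally, let $\cD Y=\cL_Yg-\frac2n(\dv Y)g$ be the conformal Killing operator. On a bounded Lipschitz domain in $\R^n$, $n\ge3$, it satisfies Korn's inequality \cite{D}
\begin{equation}\label{korn}
\|Y\|_{H^1}\le C\big(\|\cD Y\|_{L^2}+\|Y\|_{L^2}\big).
\end{equation}
Moreover, the third derivatives of $Y$ are linear combinations, with constant coefficients, of the second derivatives of $\cD Y$.

\section{A criterion for the existence of minimizers}\label{S3}

If $\cC[u]$ stays bounded, then H\"older's inequality gives
\begin{equation}\label{H1}
\|u\|_{H^1}^2\le C\big(E[u]+C\big).
\end{equation}
The next lemma lets us work with test functions that satisfy the constraints only approximately.

\begin{lemma}\label{lip}
The function $\cY_G$ is finite and locally Lipschitz on $(0,\infty)^{k+1}$.
\end{lemma}

\begin{proof}
Let $t$ be the distance to $\pa M$. Choose invariant vector fields $X_i$ with $X_i=t\pa_t$ near $\Sigma_i$ and $X_i=0$ near $\pa M\setminus\Sigma_i$. For $\theta\in\R^{k+1}$ let $\Phi$ be the time-one flow of $\sum_{i\ge1}\theta_iX_i$, and let $J$ be its Jacobian. Then $\Phi$ fixes $\pa M$ pointwise and $J=e^{\theta_i}$ on $\Sigma_i$. The operator
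$$T_\theta u=e^{\theta_0}J^{1/p}\,u\circ\Phi$$
preserves $H^1_G$. It multiplies the volume by $e^{p\theta_0}$ and the area of $\Sigma_i$ by $e^{q(\theta_0+\theta_i/p)}$, for every $u$. So it can change the entries of $\cC$ by arbitrary positive factors, and $\cY_G$ is finite by \eqref{H1}. A change of variables gives $|E[T_\theta u]-E[u]|\le C|\theta|\|u\|_{H^1}^2$ for bounded $\theta$. Applying this to almost minimizers and using \eqref{H1} gives the Lipschitz bound.
\end{proof}

\begin{definition}
A \emph{bubble} is a triple $\bb=(O,v,\alpha)$, where $O$ is a finite $G$-orbit and $v>0$. We require $\alpha>0$ if $O\subset\pa M$ (a \emph{boundary bubble}) and $\alpha=0$ otherwise. We put $E[\bb]=|O|\beta(v,\alpha)$. The vector $\cC[\bb]$ has volume entry $|O|v$, has $\Sigma_i$-entry $|O|\alpha$ if $O\subset\Sigma_i$, and has all other entries zero.

A function $u\in H^1_G$ \emph{absorbs} $\bb$ if for every $\Lambda>0$ there is $\tilde u\in H^1_G$ with
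\begin{equation}\label{absorb}
\varrho:=\big|\cC[\tilde u]-\cC[u]-\cC[\bb]\big|\le\Lambda^{-1},\qquad E[\tilde u]+\Lambda\varrho<E[u]+E[\bb].
\end{equation}
\end{definition}

\begin{lemma}\label{upper}
Let $f\in H^1_G$, and let $\{\bb_l\}$ be at most countably many bubbles. If $\bc=\cC[f]+\sum\cC[\bb_l]$ lies in $(0,\infty)^{k+1}$, then $\cY_G(\bc)\le E[f]+\sum E[\bb_l]$.
\end{lemma}

\begin{proof}
Given a bubble $\bb$, place $\chi_\rho W_\e$ at each point of its orbit, in Fermi or normal coordinates. The sum $w_\e$ is invariant and tends to $0$ weakly in $H^1$, and $(E,\cC)[w_\e]\to(E,\cC)[\bb]$. By the Brezis--Lieb lemma, $(E,\cC)[f+w_\e]\to(E,\cC)[f]+(E,\cC)[\bb]$. Hence the closure of $\{(E,\cC)[f]:f\in H^1_G\}$ is preserved by adding one bubble, and so by adding any convergent sum of bubbles. Now use the continuity of $\cY_G$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $u_j\rightharpoonup u$ in $H^1_G$, $\cC[u_j]\to\bc$ and $E[u_j]\to E_\infty$. Then there are at most countably many bubbles $\bb_l$ such that
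$$\cC[u]+\sum\cC[\bb_l]=\bc,\qquad E[u]+\sum E[\bb_l]\le E_\infty.$$
\end{lemma}

\begin{proof}
Put $w_j=u_j-u$. Along a subsequence, $a_n|\nabla w_j|^2d\mu$, $|w_j|^pd\mu$ and $|w_j|^qd\sigma$ converge to invariant measures $\mathsf e$, $\mathsf v$ and $\mathsf a$, and $E_\infty=E[u]+\mathsf e(M)$. By the Brezis--Lieb lemma the entries of $\bc-\cC[u]$ are $\mathsf v(M)$ and $\mathsf a(\Sigma_i)$. By Lions' concentration lemma \cite{L}, $\mathsf v$ and $\mathsf a$ are purely atomic.

Let $x$ be an atom of $\mathsf v+\mathsf a$, with masses $v$ and $\alpha$. Its orbit is finite, because the measures are finite and invariant. Cut $w_j$ off in shrinking balls about $x$ and take a diagonal sequence. This gives functions $f_j$ on $\R^n_+$ or $\R^n$ whose Euclidean energy, volume and area tend to $\mathsf e(\{x\})$, $v$ and $\alpha$. The inequality $\int_{\pa\R^n_+}|f|^q\le q\|f\|_{L^p}^{p/2}\|\pa f\|_{L^2}$ shows that $v>0$. By continuity of $\beta$, we get $\mathsf e(\{x\})\ge\beta(v,\alpha)$.

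So each orbit of atoms gives a bubble. If the orbit lies in $\pa M$ and $\alpha=0$, we first move it slightly along the inward normal, which does not change its cardinality.
\end{proof}

\begin{proposition}\label{criterion}
Assume that
\begin{enumerate}
\item[(A)] every smooth positive invariant function absorbs every bubble;
\item[(B)] the zero function absorbs every boundary bubble.
\end{enumerate}
Let $0\le u_j\in H^1_G$ satisfy $\cC[u_j]\to\bc\in(0,\infty)^{k+1}$ and $E[u_j]\to\cY_G(\bc)$. Then a subsequence converges in $H^1$ to a smooth positive minimizer for $\cY_G(\bc)$. The limit solves \eqref{pde}, with $\bar R$ constant and $\bar H$ constant on each $\Sigma_i$.
\end{proposition}

\begin{proof}
By \eqref{H1} we may assume $u_j\rightharpoonup u\ge0$. Let $\bb_l$ be given by Lemma \ref{lower}. Choose $\Lambda$ so that $\cY_G$ is defined and $\Lambda$-Lipschitz within distance $\Lambda^{-1}$ of $\bc$. For $f\in H^1_G$ close to $u$, Lemma \ref{upper} gives
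$$E[f]+\sum E[\bb_l]\ge\cY_G(\bc)-\Lambda\big|\cC[f]-\cC[u]\big|,$$
and hence $E[f]-E[u]\ge-\Lambda|\cC[f]-\cC[u]|$. Thus $dE_u$ vanishes on the kernel of $d\cC_u$ in $H^1_G$, and so it is a linear combination of the components of $d\cC_u$. By averaging over $G$, this identity holds on all of $H^1(M)$. Therefore $u$ is a weak solution of \eqref{pde} with constants as stated. It is smooth by \cite{Ch}. By the strong maximum principle and Hopf's lemma, either $u\equiv0$ or $u>0$ on all of $M$.

Suppose that a bubble is present. If $u>0$, then $u$ absorbs it by (A). If $u\equiv0$, there is a boundary bubble, since the prescribed areas are positive, and $u$ absorbs that one by (B). Call the absorbed bubble $\bb_1$. With $\tilde u$ and $\varrho$ as in \eqref{absorb}, Lemma \ref{upper} gives
$$\cY_G(\bc)\le E[\tilde u]+\Lambda\varrho+\sum_{l\ne1}E[\bb_l]<E[u]+\sum_lE[\bb_l]\le\cY_G(\bc),$$
a contradiction. Hence $\cC[u]=\bc$ and $E[u]\ge\cY_G(\bc)$. Since $E[u_j]=E[u]+a_n\|\nabla(u_j-u)\|_{L^2}^2+o(1)$, the convergence is strong and $u$ is a minimizer.
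\end{proof}

\section{Compactness of minimizers for varying volume and areas}\label{S4}

\begin{proposition}\label{compact}
If (A) and (B) hold, then so does the conclusion of Theorem \ref{T3}.
\end{proposition}

\begin{proof}
Let $u_j$ be a positive minimizer for $\bc_j\in\mathcal K$, with $\bc_j\to\bc$. By Lemma \ref{lip} and Proposition \ref{criterion}, a subsequence converges in $H^1$ to a positive minimizer $u$ for $\bc$. Since $u>0$, the map $d\cC_u$ is onto. So the constants in the equations \eqref{pde} for $u_j$ converge.

View these equations as linear equations for $u_j$. Their potentials converge in $L^{n/2}(M)$ and $L^{n-1}(\pa M)$. Hence, uniformly in $j$, each potential is the sum of a bounded function and a function of arbitrarily small norm. Test with $u_j^{2s-1}$ and absorb the small parts by the Sobolev and trace inequalities. This gives $\|u_j^s\|_{H^1}\le C_s\|u_j^s\|_{L^2}$ for each $s\ge1$. By iteration, $u_j$ is bounded in $L^s(M)$ and $L^s(\pa M)$ for every $s<\infty$. Linear elliptic estimates then bound $u_j$ in every $C^m(M)$. So $u_j\to u$ smoothly, which also gives the lower bound.
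\end{proof}

\section{Construction of test functions}\label{S5}

We now prove (A) and (B). Fix $(v,\alpha)$, and with it the objects $W,\DD,\BB,\bar g,N,K,\kappa$ of Section \ref{S2}. Constants may depend on these.

\subsection{Second variation at a ball in a space form}

We begin by removing the second derivatives of the metric from the energy. The symbol $*$ denotes a contraction whose coefficients are smooth functions of the matrix $g$.

\begin{lemma}\label{first}
Let $g$ be a metric on an open subset of $\DD$, and let $\varphi$ have compact support in it. Then
$$\int\varphi R_g\,d\mu_g+2\int_{\pa\DD}\varphi H_g\,d\sigma_g=\int\big(\varphi\,\pa g*\pa g+\pa\varphi*\pa g\big)\,dy.$$
\end{lemma}

\begin{proof}
Let $\nu=-\nabla y^n/|\nabla y^n|$. Let $\pi$, $H$ and $R'$ be the second fundamental form, mean curvature and scalar curvature of the level sets of $y^n$. The Gauss and Ricci identities give
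$$R_g=R'+H^2-|\pi|^2-2\dv(H\nu-\nabla_\nu\nu).$$
Integrating the divergence by parts cancels the boundary term. The second derivatives in $R'$ are tangential and occur linearly, so they can be integrated by parts with no boundary term.
\end{proof}

Consider the functional
$$\cS_\BB(g)=\int_\BB\big(R_g-(n-1)(n-2)K\big)d\mu_g+2\int_{\pa\BB}\big(H_g-(n-2)\kappa\big)d\sigma_g.$$
Define $\cS_N$ by the same bulk integral over $N$, and put $\cS_\Omega=\cS_N-\cS_\BB$, where $\Omega=N\setminus\BB$. When $N$ is noncompact, only compactly supported variations of these two functionals are considered. The first variation of $\cS_\BB$ in the direction $f$ is
\begin{equation}\label{var1}
-\int_\BB\Big\langle\mathrm{Ric}-\tfrac12Rg+\tfrac{(n-1)(n-2)}2Kg,f\Big\rangle-\int_{\pa\BB}\big\langle\pi-(H-(n-2)\kappa)g|_{\pa\BB},f\big\rangle.
\end{equation}
So $\bar g$ is critical for $\cS_\BB$, and likewise for $\cS_N$ and $\cS_\Omega$. Let $\cH_\BB,\cH_N,\cH_\Omega$ be the Hessians at $\bar g$, and write $\cH(f)=\cH(f,f)$. By Lemma \ref{first} and a partition of unity, they are bounded forms on $H^1(\BB)$, $H^1(N)$ and $H^1(\Omega)$, and
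\begin{equation}\label{add}
\cH_N=\cH_\BB+\cH_\Omega.
\end{equation}
Call a vector field \emph{tangential} if it is tangent to the boundary. By diffeomorphism invariance and density, $\cL_Y\bar g$ lies in the kernel of $\cH_\BB$ for every tangential $Y\in H^2(\BB)$. In the same way, the $H^1$ closure of $\{\cL_X\bar g:X\in C_c^\infty(N)\}$ lies in the kernel of $\cH_N$.

We need two further facts. First, for trace-free $T\in H^1(N)$, the linearization of the Ricci tensor \cite[Theorem 1.174]{Be} gives
$$\cH_N(T)=-\frac12\int_N\big(|\nabla T|^2-2|\dv T|^2+2K|T|^2\big).$$
If $\dv T=0$, we also have Koiso's identity \cite{K}
$$\frac12\int_N|\nabla_iT_{jl}-\nabla_jT_{il}|^2=\int_N\big(|\nabla T|^2+nK|T|^2\big).$$
Use this identity when $K<0$, and the Sobolev inequality when $K=0$. For every $K$ and every bounded $\BB'\subset N$ we obtain
\begin{equation}\label{TT}
\cH_N(T)\le-c\|T\|^2_{H^1(\BB')}\qquad\text{if }\tr T=0,\ \dv T=0.
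\end{equation}

Second, let $\alpha>0$. In polar coordinates, $\bar g=dr^2+s(r)^2g_{S^{n-1}}$ and $\BB=\{r\le r_0\}$, where $s'^2+Ks^2=1$ and $\kappa=s'(r_0)/s(r_0)$. The conformal transformation laws and the identity $\Delta s=(n-1)s^{-1}-nKs$ give
\begin{align}
\frac{2\,\cH_\Omega(\phi\bar g)}{(n-1)(n-2)}&=\int_\Omega\big(|\nabla\phi|^2-nK\phi^2\big)+\kappa\int_{\pa\BB}\phi^2\nonumber\\
&=\int_\Omega\big(s^2|\nabla(\phi/s)|^2-(n-1)s^{-2}\phi^2\big).\label{ext}
\end{align}
This is nonnegative if $\phi$ has mean zero on each sphere $\{r=\text{const}\}$, because the first nonzero eigenvalue of $S^{n-1}$ is $n-1$.

Call a symmetric $2$-tensor on $\BB$ \emph{balanced} if it changes neither the volume nor the boundary area to first order.

\begin{proposition}\label{linear}
For every trace-free symmetric $2$-tensor $h\in H^1(\BB)$ there is a function $\phi$ with $\|\phi\|_{H^1}\le C\|h\|_{H^1}$ such that $h+\phi\bar g$ is balanced and
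$$\cH_\BB(h+\phi\bar g)\le-c\inf_Y\|h-\cD Y\|^2_{H^1(\BB)}.$$
The infimum is over tangential $Y\in H^2(\BB)$. If $h$ is invariant under a compact group of isometries of $\BB$, then $\phi$ can be chosen invariant.
\end{proposition}

\begin{proof}
If $\alpha=0$, write $h=T+\cD X$ with $T$ trace-free and divergence-free, take $\phi=\frac2n\dv X$, and use \eqref{TT}. Now let $\alpha>0$. The construction below is linear and bounded in $h$. So we may assume that $h$ is smooth and vanishes near the centre of $\BB$.

\emph{Step 1: the transverse traceless part on the spheres.} Let $t=s^2\Theta(r)$, where each $\Theta(r)$ is a trace-free, divergence-free tensor on $S^{n-1}$ and $\Theta=0$ for small $r$. Then $t$ is trace-free and divergence-free on $\BB$, and
$$\nabla_{\pa_r}t=s^2\Theta',\qquad\nabla^*\nabla t+2Kt=s^2\Big(-\Theta''-(n-1)\frac{s'}s\Theta'+s^{-2}(\nabla^*\nabla_{S^{n-1}}+2)\Theta\Big).$$
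Both are again tensors of the same type. The linearizations along $t$ of the two tensors in \eqref{var1} are $\frac12\nabla^*\nabla t+Kt$ and $\frac12\nabla_\nu t$. Hence for every $f\in H^1(\BB)$,
\begin{equation}\label{slice}
\cH_\BB(t,f)=-\frac12\int_\BB\langle\nabla^*\nabla t+2Kt,f\rangle-\frac12\int_{\pa\BB}\langle\nabla_\nu t,f\rangle.
\end{equation}
In particular, with norms of $\Theta$ taken on the unit sphere,
\begin{equation}\label{tneg}
\cH_\BB(t)=-\frac12\int_\BB\Big(|\Theta'|^2+s^{-2}\big(|\nabla\Theta|^2+2|\Theta|^2\big)\Big)\le-c\|t\|_{H^1}^2.
\end{equation}

Say that $f$ is \emph{orthogonal} if on almost every sphere $\{r=\text{const}\}$ its restriction is $L^2$-orthogonal to all trace-free, divergence-free tensors. Multiples of $\bar g$ by functions and all Lie derivatives $\cL_Y\bar g$ are orthogonal, because the spheres are umbilic. If $f$ is orthogonal, then $\cH_\BB(t,f)=0$ by \eqref{slice}, and similarly $\langle t,f\rangle_{H^1}=0$. Choose $t$ by projecting $h$ on each sphere, so that $h-t$ is orthogonal. Then $\|t\|_{H^1}\le\|h\|_{H^1}$.

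\emph{Step 2: removing the boundary values.} On $\pa\BB$, the restriction of $h-t$ has the form $\cL_Z\bar g|_{\pa\BB}+f_0\,\bar g|_{\pa\BB}$, where $Z$ is a vector field on $\pa\BB$ and $\|Z\|_{H^{3/2}}+\|f_0\|_{H^{1/2}}\le C\|h\|_{H^1}$. By the trace theorem, $Z$ extends to a field $Y_1\in H^2(\BB)$, supported near $\pa\BB$, with any prescribed normal derivative in $H^{1/2}$. Choose that derivative so that $(h-t-\cL_{Y_1}\bar g)(\nu,\cdot)=f_0\,\bar g(\nu,\cdot)$. Then the trace-free tensor $h_1=h-t-\cD Y_1$ vanishes on $\pa\BB$.

The $SO(n)$-average of $h_1$ has the form $\xi(r)(dr^2-\bar g/n)$. It equals $\cD Y_2$ for
$$Y_2=-\Big(\int_r^{r_0}\frac{\xi}{2s}\Big)s\,\pa_r.$$
This field vanishes on $\pa\BB$, and $\|Y_2\|_{H^2}\le C\|h_1\|_{H^1}$ by Hardy's inequality. With $Y=Y_1+Y_2$ we have
$$h=t+h_0+\cD Y,\qquad\|h_0\|_{H^1}+\|Y\|_{H^2}\le C\|h\|_{H^1}.$$
Here $Y$ is tangential, and $h_0\in H^1_0(\BB)$ is trace-free, orthogonal and has $SO(n)$-average zero.

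\emph{Step 3: comparison with the whole space form.} Extend $h_0$ by zero to $N$. For compactly supported $X$,
$$\frac12\int_N|\cD X|^2=\int_N\Big(|\nabla X|^2+\frac{n-2}n(\dv X)^2-(n-1)K|X|^2\Big).$$
So for $K\le0$ we can minimize $\|h_0-\cD X\|_{L^2}$ over the completion of $C_c^\infty$ in this norm. For $K>0$ we minimize over the fields orthogonal to the conformal Killing fields. With elliptic regularity this gives
$$h_0=T+\cD X,\qquad\tr T=0,\quad\dv T=0,\qquad\|\nabla X\|_{H^1(N)}\le C\|h_0\|_{H^1}.$$
The map $h_0\mapsto X$ commutes with rotations. Hence $\phi_0=\frac2n\dv X$ has mean zero on each sphere.

Now $h_0+\phi_0\bar g=T+\cL_X\bar g$ on $N$, and this tensor equals $\phi_0\bar g$ on $\Omega$. Let $\BB'$ be a slightly larger concentric ball. By \eqref{add}, \eqref{TT} and \eqref{ext},
$$\cH_\BB(h_0+\phi_0\bar g)=\cH_N(T)-\cH_\Omega(\phi_0\bar g)\le-c\|T\|^2_{H^1(\BB')}.$$
Put $\phi=\phi_0+\frac2n\dv Y$. Then $h+\phi\bar g=t+(h_0+\phi_0\bar g)+\cL_Y\bar g$. The three terms are balanced and mutually $\cH_\BB$-orthogonal. With \eqref{tneg} we get
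\begin{equation}\label{neg}
\cH_\BB(h+\phi\bar g)\le-c\big(\|t\|^2_{H^1(\BB)}+\|T\|^2_{H^1(\BB')}\big).
\end{equation}

\emph{Step 4: the distance to the Lie derivatives.} On $\BB'\setminus\BB$ we have $\cD X=-T$. In a conformally flat chart, apply \eqref{korn} to $X$ and to its partial derivatives. The usual compactness argument gives a conformal Killing field $X_0$, defined on all of $\BB'$ by Liouville's theorem, with $\|X-X_0\|_{H^2(\BB'\setminus\BB)}\le C\|T\|_{H^1(\BB')}$. Extend $X-X_0$ from the annulus to a field $X_1\in H^2(\BB')$ with the same bound. Then $X-X_0-X_1$ vanishes on $\pa\BB$, and
$$h-\cD(Y+X-X_0-X_1)=t+T+\cD X_1.$$
Together with \eqref{neg}, this proves the inequality.

It remains to treat invariance, for any $\alpha\ge0$. Since $\bar g$ is a constrained minimizer in its conformal class, $\cH_\BB(\phi\bar g)\ge0$ whenever $\phi\bar g$ is balanced. So $\phi\mapsto\cH_\BB(h+\phi\bar g)$ is convex on the affine space where $h+\phi\bar g$ is balanced, and we may average $\phi$ over the group.
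\end{proof}

We return to $\DD$. For a smooth, compactly supported, trace-free symmetric matrix field $h$, and for $\psi\in\dot H^1(\DD)$, put
$$\|h\|^2=\int W^2\big(|\pa h|^2+\omega^{-2}|h|^2\big),\qquad\|\psi\|^2=\int|\pa\psi|^2,$$
$$\mathfrak d(h)^2=\inf_Y\int\omega^{2-2n}|h-\cD Y|^2.$$
Here $\cD$ is the Euclidean operator and $Y\in H^1_{\rm loc}$ is tangential. By Hardy's inequality at the point $\infty\in\BB$, the norms $\|h\|$ and $\|\psi\|$ are equivalent to the $H^1(\BB)$ norms of $W^{4/(n-2)}h$ and $\psi/W$. For the same reason, the infimum in Proposition \ref{linear} for $W^{4/(n-2)}h$ is at least $c\,\mathfrak d(h)^2$.

Let $E_h,V,A_h$ be the energy, volume and area for the metric $e^h$, which has determinant one. Fix a space $\mathcal Z\subset C_c^\infty(\DD)$ of dimension two (one if $\alpha=0$) on which the differential of $(V,A_0)$ at $W$ is invertible. We take its elements invariant under all orthogonal maps that preserve $\DD$. Put $\theta=\min\{1,\frac2{n-2}\}$.

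\begin{proposition}\label{model}
Let $\eta$ be sufficiently small and $|h|+\omega|\pa h|\le\eta$.
\begin{enumerate}
\item[(i)] If $\|\psi_0\|\le\eta$, there is $\zeta\in\mathcal Z$ with $\|\zeta\|\le C(\|h\|+\|\psi_0\|)$ such that $U=W+\psi_0+\zeta$ satisfies
$$(V,A_h)[U]=(v,\alpha),\qquad E_h[U]\le\beta(v,\alpha)+C(\|h\|+\|\psi_0\|)^2.$$
\item[(ii)] There is $U=W+\psi$ with $\|\psi\|\le C\|h\|$ and
$$(V,A_h)[U]=(v,\alpha),\qquad E_h[U]\le\beta(v,\alpha)-c\,\mathfrak d(h)^2+C\eta^\theta\|h\|^2.$$
\end{enumerate}
If the data are invariant under a compact group of orthogonal maps preserving $\DD$, so is $U$.
\end{proposition}

\begin{proof}
Note that $\|h\|\le C\eta$. Put
$$L(h,\psi)=\big(E_h-(n-1)(n-2)KV-2(n-2)\kappa A_h\big)[W+\psi].$$
We claim that for $\|\psi\|\le C\eta$,
\begin{equation}\label{taylor}
L(h,\psi)-L(0,0)=\tfrac12\cH_\BB\Big(W^{\frac4{n-2}}h+\tfrac4{n-2}\tfrac\psi W\bar g\Big)+O\big(\eta^\theta(\|h\|+\|\psi\|)^2\big).
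\end{equation}

By Lemma \ref{first}, $E_h[W+\psi]$ is the integral of a quadratic form, with coefficients smooth in $h$, evaluated at $\xi_0+\xi_1+\xi_2$, where
$$\xi_0=(\pa W,0),\qquad\xi_1=(\pa\psi,W\pa h),\qquad\xi_2=(0,\psi\,\pa h).$$
Let $\Xi=|\pa\psi|+\omega^{-1}|\psi|+W|\pa h|+\omega^{-1}W|h|$. Then
$$|h||\xi_0|+|\xi_1|\le C\Xi,\qquad|\xi_2|\le\eta\Xi,\qquad|\xi_0||\xi_2|\le C\Xi^2.$$
So the terms of order at least three in $(h,\psi)$ are bounded by $C\eta\Xi^2$. By Hardy's inequality, $\int\Xi^2\le C(\|h\|+\|\psi\|)^2$.

For the volume and area, note that when $\ell=p$ or $\ell=q$, the function $|1+x|^\ell$ differs from its second order Taylor polynomial by at most $C(|x|^{2+\theta}+|x|^\ell)$. Apply this with $x=\psi/W$, expand the area element of $e^h$, and use the Sobolev and trace inequalities on $\BB$. The remainders are again as in \eqref{taylor}, and the quadratic terms are $O((\|h\|+\|\psi\|)^2)$.

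If $\psi\in C_c^\infty(\DD)$ and $W+\psi>0$, then $L(h,\psi)=\cS_\BB((W+\psi)^{4/(n-2)}e^h)$. So the linear term of the expansion vanishes and the quadratic term is the one stated. By density the same holds for all $\psi$, which proves \eqref{taylor}.

For $\|\psi_0\|\le C\eta$, the inverse function theorem on $\mathcal Z$ gives $\zeta$ such that $W+\psi_0+\zeta$ satisfies the constraints and
$$\|\zeta\|\le C\big|(V,A_h)[W+\psi_0]-(v,\alpha)\big|.$$
Under the constraints, $E_h-\beta(v,\alpha)=L-L(0,0)$. Hence (i) follows from \eqref{taylor}. For (ii), take $\psi_0=\frac{n-2}4W\phi$, with $\phi$ given by Proposition \ref{linear} for $W^{4/(n-2)}h$. This variation is balanced, so $\|\zeta\|\le C\|h\|^2$. Thus $\zeta$ changes the Hessian term in \eqref{taylor} only by $O(\|h\|^3)$, and (ii) follows.
\end{proof}

\subsection{Test functions and energy estimates}

Fix a bubble $\bb=(O,v,\alpha)$ and a point $x_0\in O$, with stabilizer $G_0$. Write $\beta=\beta(v,\alpha)$ and $d=[(n-2)/2]$. Statements (A) and (B) are unchanged if $g_0$ is replaced by an invariant conformal metric.

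\begin{lemma}\label{normal}
There are an invariant metric $g\in[g_0]$ and coordinates $x\in\DD$ centred at $x_0$ in which $G_0$ acts orthogonally, $g=e^h$ with $\tr h=0$, and one of the following holds.
\begin{enumerate}
\item[(I)] $h=P+O(|x|^{l+1})$, where $P$ is a homogeneous polynomial of degree $l$, $1\le l\le d$, and $\inf_Y\|P-\cD Y\|_{L^2(B_2\setminus B_1)}>0$. The infimum is over $H^1$ fields tangent to $\pa\DD$.
\item[(II)] $h=O(|x|^{d+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with Fermi or normal coordinates and divide the metric by the $n$-th root of its determinant. Then $h=O(|x|)$. Suppose that $h=P+O(|x|^{l+1})$ with $1\le l\le d$, and that the infimum in (I) is zero.

By \eqref{korn}, $\cD$ has closed range on these fields, so $P=\cD Y$ for one of them. Its third derivatives are polynomials, so $Y$ is a polynomial. Let $X$ be the $G_0$-average of its homogeneous part of degree $l+1$. Then $X$ is tangential and $\cD X=P$. Pull back by the time-one flow of $-X$ and normalize the determinant again. This gives $h=O(|x|^{l+1})$.

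After at most $d$ steps we reach (I) or (II). The conformal factor is $G_0$-invariant, so it extends invariantly to $M$ from a small neighbourhood of $x_0$.
\end{proof}

From now on the background metric is $g$. We apply Proposition \ref{model} to $h_{\rho,\e}(y)=(\chi_\rho h)(\e y)$ with $\e\le\rho/4$, for which one can take $\eta=C\rho$. We then rescale the function $U$ to $U_\e(x)=\e^{(2-n)/2}U(x/\e)$. This preserves its energy, volume and area, which now refer to the metric $e^{\chi_\rho h}$ on $\DD$. In case (II),
\begin{equation}\label{hII}
\|h_{\rho,\e}\|^2\le C\e^{n-2}\int_{B_{2\rho}}|x|^{4-2n+2d}\,dx\le C\e^{n-2}\rho,
\end{equation}
because $2d+4-n\ge1$.

\begin{lemma}\label{local}
For every small $\rho>0$ there are nonnegative $G_0$-invariant functions $w_\e\in H^1(M)$, supported in $\overline{B_\rho}$, such that $\varrho_\e=|(V,A)[w_\e]-(v,\alpha)|\to0$ as $\e\to0$ and the following holds.
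\begin{enumerate}
\item[(I)] In case (I), $E[w_\e]\le\beta-\gamma_\e$, where $\gamma_\e>0$ and $\varrho_\e=o(\gamma_\e)$.
\item[(II)] In case (II), $E[w_\e]\le\beta+C_\rho\e^{n-2}$, $\varrho_\e\le C_\rho\e^{n-1}$, and $w_\e\ge\frac12W_\e$ on $B_{\rho/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (II), use Proposition \ref{model}(i) with $\psi_0=0$, and put $w_\e=\chi_{\rho/2}U_\e$. The correction $\zeta$ tends to zero in $\mathcal Z$. Outside $B_{\rho/2}$ we have $U_\e=W_\e\le C\e^{(n-2)/2}|x|^{2-n}$. The assertions follow from this and \eqref{hII}.

In case (I), put
$$N_\e=\e^{n-2}\int_\e^\rho r^{2l+1-n}dr.$$
Since $2\le2l\le n-2$, we have $N_\e\to0$ and $\e^{n-2}=o(N_\e)$. Also $\|h_{\rho,\e}\|^2\le CN_\e$. By scaling, for small $\rho$, all $r\le\rho/2$ and all tangential $Y$,
$$\int_{B_{2r}\setminus B_r}|h-\cD Y|^2\ge c\,r^{2l+n}.$$
Multiply by $\e^{n-2}r^{2-2n}$ and sum over $r=2^j\e\le\rho/2$, $j\ge0$. This gives $\mathfrak d(h_{\rho,\e})^2\ge cN_\e$. None of these constants depends on $\rho$. So for small $\rho$, Proposition \ref{model}(ii) gives $U_\e=W_\e+\psi_\e$ with $\|\psi_\e\|^2\le CN_\e$ and energy at most $\beta-c_1N_\e$, where $c_1>0$.

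It remains to cut off. Let $\vartheta$ equal $0$ on $B_r$, equal $\pi/2$ outside $B_\rho$, and be affine in $\log|x|$ in between. For the metric $e^{\chi_\rho h}$,
$$E[U_\e\cos\vartheta]+E[U_\e\sin\vartheta]=E[U_\e]+a_n\int|\nabla\vartheta|^2U_\e^2.$$
The second term on the left is nonnegative for small $\rho$, by Lemma \ref{first} and Hardy's inequality. Again by Hardy's inequality, the last integral is at most $C_r\e^{n-2}+CN_\e/\log^2(\rho/r)$. Fix $r$ so small that $w_\e=|U_\e|\cos\vartheta$ has energy at most $\beta-\frac12c_1N_\e$ for all small $\e$. Finally,
$$\varrho_\e\le C_r\e^{n-1}+C\|\psi_\e\|^q=o(N_\e).\qedhere$$
\end{proof}

Let $\bar w_\e\in H^1_G$ be the sum of the translates of $w_\e$ to the points of $O$. For small $\rho$ their supports are disjoint. We shall combine functions by taking maxima, using
\begin{equation}\label{lattice}
F[\max(f_1,f_2)]+F[\min(f_1,f_2)]=F[f_1]+F[f_2]\qquad\text{for }F=E\text{ and }F=\cC.
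\end{equation}
If $z$ is supported in the translates of $\overline{B_\rho}$ and $\rho$ is small, the Sobolev and trace inequalities give
\begin{equation}\label{small}
E[z]\ge c\big(\|z\|_{L^p(M)}^2+\|z\|^2_{L^q(\pa M)}\big),
\end{equation}
with $c>0$ independent of $\rho$.

\begin{proposition}\label{propA}
Statement (A) holds.
\end{proposition}

\begin{proof}
Let $u>0$ be smooth and invariant, and let $\Lambda>0$. Put $\tilde u=\max(u,\bar w_\e)$ and $z=\min(u,\bar w_\e)$. Since $z\le\max u$, we have $\|z\|_{L^p}^{p-2}+\|z\|_{L^q}^{q-2}\le C\rho$. By \eqref{small}, we can fix $\rho$ so small that
$$\Lambda|\cC[z]|\le\tfrac12\min\{1,E[z]\}$$
for all small $\e$. By \eqref{lattice}, the number $\varrho$ in \eqref{absorb} is at most $|O|\varrho_\e+|\cC[z]|$, and
$$E[\tilde u]+\Lambda\varrho-E[u]-E[\bb]\le|O|\big(E[w_\e]-\beta+\Lambda\varrho_\e\big)-\tfrac12E[z].$$
In case (I) the right side is negative for small $\e$. In case (II) we have $z\ge c>0$ on $B_{\sqrt\e}$, so $E[z]\ge c\,\e^{(n-2)/2}$ by \eqref{small}. The other term is at most $C\e^{n-2}$, so the right side is again negative.
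\end{proof}

\begin{proposition}\label{propB}
If $(M,g_0)$ is not conformal to $S^n_+$, then statement (B) holds.
\end{proposition}

\begin{proof}
Here $x_0\in\pa M$. It suffices to find invariant functions $\tilde u_\e$ whose energy is below $E[\bb]$ by at least some $\gamma_\e>0$, with $\gamma_\e\to0$ and $|\cC[\tilde u_\e]-\cC[\bb]|=o(\gamma_\e)$.

\emph{Case 1: (I) holds.} Take $\tilde u_\e=\bar w_\e$.

\emph{Case 2: (II) holds and $Y(M,\pa M)\le0$.} The first eigenfunction $\varphi>0$ of the form $E$ on $L^2(M)$ is invariant, and $E[\varphi]\le0$. Fix a small $\rho$. For $r<\rho/2$, let $\tilde u_\e$ and $z$ be the maximum and the minimum of $\bar w_\e$ and $r^{2-n}\e^{(n-2)/2}\varphi$. For $\e<r$ we have $z\ge cr^{2-n}\e^{(n-2)/2}$ on $B_r$. By \eqref{lattice} and \eqref{small},
$$E[\tilde u_\e]\le E[\bb]+(C_\rho-cr^{2-n})\e^{n-2},\qquad|\cC[\tilde u_\e]-\cC[\bb]|\le C_{\rho,r}\e^{n-1}.$$
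It is enough to fix $r$ small.

\emph{Case 3: (II) holds and $Y(M,\pa M)>0$.} Let $\Gamma>0$ be the Green's function with pole $x_0$ of the operators on the left of \eqref{pde}, for the metric $g$. Normalize it by $|x|^{n-2}\Gamma\to1$. Put $\tau=\frac{n-2}2+\frac14$, so that $\tau<\min\{d+1,n-2\}$.

Applied to a cut-off of $|x|^{2-n}$, the two operators give errors $O(|x|^{\tau-n})$ in $M$ and $O(|x|^{\tau+1-n})$ on $\pa M$. The Green kernel is bounded by $C\,\mathrm{dist}^{2-n}$. So the representation formula and Schauder estimates on half-annuli give
$$\Gamma=|x|^{2-n}(1+\phi),\qquad\phi=O_2(|x|^\tau).$$
Thus $\hat g=\Gamma^{4/(n-2)}g$ on $M\setminus\{x_0\}$ satisfies the hypotheses of Theorem \ref{pmt} in the coordinates $z=x/|x|^2$. If it were isometric to $\R^n_+$, then $g$ would be locally conformally flat with umbilic boundary. By Liouville's theorem the isometry would extend to a conformal diffeomorphism from $M$ to $S^n_+$. Hence $m(\hat g)>0$.

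For small $r$ define, on $\DD$,
$$g_r=e^{\chi_rh},\qquad\Gamma_r=|x|^{2-n}(1+\chi_r\phi),\qquad\hat g_r=\Gamma_r^{\frac4{n-2}}g_r.$$
We have $\|W_\e\chi_r\phi\|^2\le C\e^{n-2}r^{2\tau+2-n}=C\e^{n-2}r^{1/2}$. By \eqref{hII} and Proposition \ref{model}(i), there is a function $U_\e=W_\e(1+\chi_r\phi)+\zeta_\e$, with $\zeta_\e$ supported in $B_{C\e}$, whose volume and area for $g_r$ are $(v,\alpha)$ and which satisfies
\begin{equation}\label{Ur}
E_{g_r}[U_\e]\le\beta+C\e^{n-2}r^{1/2}.
\end{equation}
On $M$ define the $G_0$-invariant function
$$f_\e=c_*\e^{\frac{n-2}2}\Gamma+\chi_r\big(U_\e-c_*\e^{\frac{n-2}2}\Gamma_r\big).$$
On $B_r$ we have $f_\e=U_\e$ and $g=g_r$. Outside $B_r$, the functions $\e^{(2-n)/2}f_\e$ and $\e^{(2-n)/2}U_\e$ converge to $c_*\Gamma$ and $c_*\Gamma_r$, locally in $C^1$ and in the Dirichlet norm. So for fixed $r$ and small $\e$, the function $f_\e$ is positive, $|O|\,\cC[f_\e]=\cC[\bb]+O(\e^{n-1})$, and
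\begin{equation}\label{diff}
E[f_\e]-E_{g_r}[U_\e]=c_*^2\e^{n-2}\big(E_g[\Gamma;M\setminus B_r]-E_{g_r}[\Gamma_r;\DD\setminus B_r]+o(1)\big).
\end{equation}
Here $E[\,\cdot\,;S]$ denotes the integrals defining $E$, restricted to $S$.

Integrate by parts in both terms. The integrals over $\{|x|=r\}$ cancel, and $\Gamma$ contributes nothing else. So the difference of the two energies on the right of \eqref{diff} equals $-I_r$, where
$$I_r=\int_{B_{2r}\setminus B_r}R_{\hat g_r}d\mu_{\hat g_r}+2\int_{\pa\DD\cap(B_{2r}\setminus B_r)}H_{\hat g_r}d\sigma_{\hat g_r}.$$
In the coordinates $z$, write $\hat g_r=\delta+F$, with $F=O_2(|z|^{-\tau})$ uniformly in $r$. Then $F=0$ for $|z|\le1/(2r)$, and $\hat g_r=\hat g$ for $|z|\ge1/r$. With $a$ summed from $1$ to $n-1$,
$$R_{\hat g_r}=(F_{ij,j}-F_{jj,i})_{,i}+O(|z|^{-2\tau-2}),\qquad2H_{\hat g_r}=2F_{an,a}-F_{aa,n}+O(|z|^{-2\tau-1}).$$
The divergence theorem turns the bulk term into a flux through $\{|z|=1/r\}$ plus the integral of $F_{aa,n}-F_{an,a}$ over $\{z^n=0\}$. What remains on $\{z^n=0\}$ is the tangential divergence $F_{an,a}$. Hence $I_r$ equals the bracket in \eqref{mass} at $R=1/r$, up to $O(r^{1/2})$, and so $I_r\to m(\hat g)>0$ as $r\to0$. By \eqref{Ur} and \eqref{diff}, we can fix $r$ such that
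$$E[f_\e]\le\beta-c\,\e^{n-2}\qquad\text{for all small }\e.$$

Let $\tilde u_\e$ be the maximum of the translates of $f_\e$ to the points of $O$. It is $G$-invariant. Apply \eqref{lattice} $|O|-1$ times. Each minimum that occurs has nonnegative energy, since $Y(M,\pa M)>0$. It is also bounded by $C_r\e^{(n-2)/2}$, since the translates of $B_r$ are disjoint. Therefore
$$E[\tilde u_\e]\le E[\bb]-c\,\e^{n-2},\qquad\cC[\tilde u_\e]=\cC[\bb]+O(\e^{n-1}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $O\subset\pa M$ be the given orbit and $\bb=(O,V/m,A/m)$. Choose $\Lambda$ so that $\cY_G$ is $\Lambda$-Lipschitz within distance $\Lambda^{-1}$ of $(V,A)$. By Proposition \ref{propB}, there is $\tilde u$ satisfying \eqref{absorb} with $u=0$. Then
$$\cY_G(V,A)\le E[\tilde u]+\Lambda\varrho<m\,\beta(V/m,A/m).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
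If $M$ is not conformal to $S^n_+$, then (A) and (B) hold by Propositions \ref{propA} and \ref{propB}. A minimizing sequence can be taken nonnegative, so both theorems follow from Propositions \ref{criterion} and \ref{compact}.

If $M$ is conformal to $S^n_+$, then $k=1$ and $G$ is a compact group of M\"obius transformations of the unit ball. After conjugation, $G\subset O(n)$. The rotationally symmetric space form metric with volume $V$ and area $A_1$ is then $G$-invariant. It minimizes among all conformal metrics with these constraints, so it attains $\cY_G(V,A_1)$.
\end{proof}

\end{document}
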